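\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Ex}{\mathbf E}
\newcommand{\EP}{\mathbf E^{\Pi}}
\newcommand{\Pb}{\mathbf P}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbD}{\mathbb D}
\newcommand{\mfc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\cale}{\mathcal E}
\newcommand{\calf}{\mathcal F}
\newcommand{\calv}{\mathcal V}
\newcommand{\KIJ}{K_{IJ}}

\title{Second-order expansion for the Hayashi--Yoshida estimator\\ by Stein's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

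\begin{abstract}
We give a short proof of the second-order expansion, due to Dalalyan and Yoshida, of the
distribution of the Hayashi--Yoshida estimator under random sampling and random drifts. The proof
rests on one integration by parts formula and two applications of Stein's equation. It needs no
characteristic function, smoothing inequality, martingale limit theorem or inverse Malliavin
covariance. The expansion is obtained under weaker assumptions and for all measurable test
functions of polynomial growth. We also correct the drift coefficient of the original statement.
The published value is right for synchronous and Poisson sampling, but fails for two shifted
regular grids.
\end{abstract}

\section{Introduction}

Two asset prices are seldom recorded at the same instants. Hayashi and Yoshida \cite{HY05,HY08}
showed that their covariation can nevertheless be estimated without interpolating the data, by a
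consistent and asymptotically normal statistic. Dalalyan and Yoshida \cite{DY} found the next term
in the distribution of this statistic, which is the first one to depend on the drifts.

Their main result, \cite[Theorem~5]{DY}, is reached in three stages. The model without drift is
treated by Fourier analysis and a smoothing inequality. A limit theorem for semimartingales then
gives the joint limit of the principal part and of the drift correction. Finally, a perturbation
theorem combines the two, once the Malliavin covariance has been shown to be non-degenerate under
truncation. Later general theories of expansions \cite{PY,NY} also rely on Fourier analysis and
non-degeneracy, and we know of no other proof of the theorem. The purpose of this paper is to give
one that avoids all three stages.

Let us describe the framework. Let $W$ be a standard two-dimensional Brownian motion on $[0,T]$,
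with filtration $(\calf_t)$. Put $e_{1,t}=(1,0)^\top$,
$e_{2,t}=(\rho_t,\sqrt{1-\rho_t^2})^\top$ and $dB_{i,t}=e_{i,t}\cdot dW_t$. For $i=1,2$, let
\[
dX_{i,t}=\beta_{i,t}\,dt+\sigma_{i,t}\,dB_{i,t},\qquad
d\beta_{i,t}=\beta^{[0]}_{i,t}\,dt+\beta^{[1]}_{i1,t}\,dB_{1,t}+\beta^{[1]}_{i2,t}\,dB_{2,t}.
\]
The drifts and their coefficients are progressively measurable with respect to $(\calf_t)$. The
functions $\rho,\sigma_1,\sigma_2$ are deterministic and measurable, $|\rho|\le1$, and
$\sigma_1,\sigma_2$ lie between two positive constants. This covers the setting of
\cite[Theorem~5]{DY}, where the $\sigma_i$ are positive and, as required by
\cite[Proposition~8]{DY}, continuous.

The process $X_i$ is observed at the endpoints of a finite partition $\Pi^i$ of $(0,T]$ into
intervals open on the left and closed on the right. The scheme $\Pi=(\Pi^1,\Pi^2)$ is independent
of $W$ and depends on an index $n$, which we often omit. The letters $I$ and $J$ range over
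$\Pi^1$ and $\Pi^2$, and $\KIJ=\ind(I\cap J\neq\varnothing)$. The parameter and its estimator are
\[
\theta=\int_0^T\rho_t\sigma_{1,t}\sigma_{2,t}\,dt,\qquad
\hat\theta_n=\sum_{I,J}\KIJ\,\Delta_IX_1\,\Delta_JX_2,
\]
where $\Delta_I$ denotes the increment over $I$. We study the law of
$Z=b_n^{-1/2}(\hat\theta_n-\theta)$, for a deterministic sequence $b_n\in(0,1]$ tending to zero.

Our Theorem~\ref{thm:main} expands this law up to $o(b_n^{1/2})$ under a subset of the hypotheses
of \cite[Theorem~5]{DY}. The test functions need no modulus of continuity, and the drift
coefficients need two Malliavin derivatives instead of four. Assumption~\textsf{P2} of \cite{DY} is
reduced to tightness, a possibility suggested there. One change in the conclusion is unavoidable:
the constant $\mathsf A$ of \cite{DY} lacks a term that measures how far one sampling grid runs
ahead of the other. Section~\ref{sec:A} gives a counterexample to the printed statement and
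determines exactly when that statement holds.

The method has the following sources. Stein's equation was combined with the Malliavin calculus by
Nourdin and Peccati \cite{NP}. Its repeated use for expansions goes back to Barbour \cite{Bar}
and, for Gaussian functionals, to Kim and Park \cite{KP}. We follow the two-step scheme of Fang
and Liu \cite[Lemma~2.1]{FL}. Expansions in total variation are known in a fixed Wiener chaos
\cite{MPS} and in finite sums of chaoses \cite{Man}. They apply to the estimator without drift,
but not to general drifts. Differentiation along the integrand of the principal part is used by
Nualart and Yoshida \cite{NY}, and differentiation of It\^o processes in adapted directions is
Bismut's idea \cite{Bis}. Stein's equation was used to prove asymptotic independence by Pimentel
\cite{Pim} and Tudor \cite{Tud}. What we add is the observation that one such derivative gains a
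small factor on Gaussian terms and preserves the form of the drift terms, so that a single
estimate controls the whole perturbation.

Section~\ref{sec:elem} separates the Gaussian part of $Z$ from the rest. Section~\ref{sec:gauss}
contains the Stein argument and settles the model without drift. The drift terms are decomposed in
Section~\ref{sec:dec}, and the main theorem is proved in Section~\ref{sec:main}. The proofs of
three lemmas are postponed to Section~\ref{sec:proofs}. No result of \cite{DY} is used.

\section{Elementary properties of the estimator}\label{sec:elem}

Let $I_s\in\Pi^1$ and $J_s\in\Pi^2$ be the intervals containing $s$, and let $r_n$ be the largest
length of an interval of the scheme. The scheme will enter through the kernel
\[
\chi(s,t)=K_{I_sJ_t},\qquad\text{which vanishes for } |s-t|>2r_n .
\]
Time integrals without limits are over $[0,T]$. For $k\in H=L^2([0,T];\bbR^2)$ write
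$W(k)=\int k(s)\cdot dW_s$, and put $\varsigma_i=\sigma_ie_i$. Expanding the products in
$\hat\theta_n$ gives $Z=M+R$, where
\begin{align}
b_n^{1/2}M&=\sum_{I,J}\KIJ\,W(\ind_I\varsigma_1)\,W(\ind_J\varsigma_2)-\theta,\label{eq:M}\\
b_n^{1/2}R&=\iint\chi(s,t)\beta_{1,s}\beta_{2,t}\,ds\,dt
+\int\beta_{2,t}W(k^1_t)\,dt+\int\beta_{1,t}W(k^2_t)\,dt,\label{eq:R}
\end{align}
with $k^1_t(s)=\chi(s,t)\varsigma_{1,s}$ and $k^2_t(s)=\chi(t,s)\varsigma_{2,s}$.

Let $v,v_1,v_2$ be the measures with densities $\rho\sigma_1\sigma_2$, $\sigma_1^2$,
$\sigma_2^2$. Define
\begin{align*}
b_n\bar\lambda_{2,n}&=\sum_{I,J}\KIJ v_1(I)v_2(J)+\sum_Iv(I)^2+\sum_Jv(J)^2
-\sum_{I,J}v(I\cap J)^2,\\
b_n^2\bar\lambda_{3,n}&=6\sum_{I,J}\KIJ v_1(I)v_2(J)v(I\cup J)
+6\sum_{I,J}v(I\setminus J)v(J\setminus I)v(I\cap J)\\
&\qquad+2\Big(\sum_Iv(I)^3+\sum_Jv(J)^3-\sum_{I,J}v(I\cap J)^3\Big).
\end{align*}
These are the quantities so denoted in \cite{DY}, as one sees by substituting
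$v(I\setminus J)=v(I)-v(I\cap J)$ and $v(J\setminus I)=v(J)-v(I\cap J)$. We write $\EP$ for the
expectation given $\Pi$. Variances and norms of random variables are always taken given $\Pi$.

\begin{lemma}\label{lem:cum}
For every scheme, $\EP[M]=0$, $\EP[M^2]=\bar\lambda_{2,n}$ and
$\EP[M^3]=b_n^{1/2}\bar\lambda_{3,n}$. Moreover,
\begin{equation}\label{eq:mass}
\iint\chi(s,t)\,ds\,dt\le C\,b_n\bar\lambda_{2,n},
\end{equation}
where $C$ depends only on the bounds for $\sigma_1$ and $\sigma_2$.
\end{lemma}

\section{Expansion of the distribution in the Gaussian case}\label{sec:gauss}

\subsection{Notation and main result}

Fix $a\in(3/4,1)$, $\mfc>0$ and $\gamma>0$. Let $\cale(\gamma)$ be the set of measurable functions
with $|f(x)|\le1+|x|^\gamma$. Put
\[
b=b_n,\qquad r=b^a,\qquad\eps=rb^{-1/2},\qquad\text{so that}\qquad
b^{1/2}\le r^{1/2}\le\eps\le1,\quad\eps^2=b^{2a-1}=o(b^{1/2}).
\]
We call a scheme \emph{admissible} if it belongs to the event
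\[
A_n(a)=\{\,|\bar\lambda_{2,n}-\mfc|\le\eps,\ r_n\le r\,\}.
\]
Let $\phi$ be the density of $\mathcal N(0,\mfc)$, let $\Phi[f]=\int_\bbR f\phi$, and let
$h_m=(-1)^m\phi^{(m)}/\phi$ be the Hermite polynomials. Thus $h_1(z)=z/\mfc$ and
$h_3(z)=(z^3-3\mfc z)/\mfc^3$. Set
\[
\Psi^\Pi_n[f]=\Phi[f]+\tfrac12(\bar\lambda_{2,n}-\mfc)\,\Phi[fh_2]
+\tfrac16b^{1/2}\bar\lambda_{3,n}\,\Phi[fh_3].
\]

Constants $C$ may depend on the model, on $\gamma$ and on a compact subset of $(0,\infty)$
containing $\mfc$. They do not depend on $n$, on the scheme, on time parameters or on
$f\in\cale(\gamma)$. For a random variable $G$, the notation $G=O(x)$ means that
$\|G\|_p\le C_px$ for every $p\ge2$. Until Section~\ref{sec:main}, the scheme is fixed and
admissible.

\begin{theorem}\label{thm:gauss}
For every admissible scheme and every $f\in\cale(\gamma)$,
\[
\big|\EP[f(M)]-\Psi^\Pi_n[f]\big|\le Cb_n^{2a-1}.
\]
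\end{theorem}

This contains both assertions of \cite[Theorem~1]{DY}. The first of them corresponds to the choice
$\mfc=\bar\lambda_{2,n}$.

\subsection{Gaussian analysis and Stein's equation}

Let $D$ be the Malliavin derivative, let $\|\cdot\|_{p,\ell}$ be the norm of the Sobolev space
$\bbD_{p,\ell}$ ($\ell$ derivatives in $L^p$), and let $\bbD_\ell=\bigcap_p\bbD_{p,\ell}$. We use
the following textbook facts \cite[Chapter~1]{Nua}.
\begin{itemize}
\item[(M1)] $DW(k)=k$, and polynomials in the variables $W(k)$ are dense in $\bbD_{p,\ell}$. On
$\bbD_1$ the product rule holds, and so does the chain rule for $C^1$ functions with polynomially
bounded derivative.
\item[(M2)] If $y$ is adapted and square integrable and $G\in\bbD_{2,1}$, then
$\EP[G\int y\cdot dW]=\EP\langle DG,y\rangle_H$.
\item[(M3)] If $y$ is adapted and $\int\|y_t\|_{2,1}^2dt<\infty$, then $D_sy_t$ is adapted in $t$
and vanishes for $s>t$, and $D_s\int_0^ty\cdot dW=y_s+\int_s^tD_sy_\tau\cdot dW_\tau$ for
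$s\le t$.
\item[(M4)] $\|G\|_p\le C_p\|G\|_2$ for polynomials $G$ of degree at most two in the variables
$W(k)$.
\end{itemize}

It\^o's product formula turns \eqref{eq:M} into $M=\int u_t\cdot dW_t$, where
\[
u_t=\int q(t,s)\,dW_s,\qquad
q(t,s)=b^{-1/2}\ind_{\{s<t\}}\big[\chi(t,s)\varsigma_{1,t}\varsigma_{2,s}^\top
+\chi(s,t)\varsigma_{2,t}\varsigma_{1,s}^\top\big].
\]
Our main tool is the derivative in the direction $u$. It obeys the product and chain rules, and
(M2) gives its integration by parts formula:
\begin{equation}\label{eq:ibp}
\partial G:=\langle DG,u\rangle_H,\qquad\EP[MG]=\EP[\partial G]\qquad(G\in\bbD_1).
\end{equation}
Let $U$ be the operator on $H$ defined by $Uk(s)=\int q(t,s)^\top k(t)\,dt$. Then
\begin{equation}\label{eq:U}
\partial W(k)=W(Uk),\qquad\langle DM,k\rangle_H=W\big((U+U^*)k\big),\qquad\|U\|\le C\eps .
\end{equation}
The two identities follow from (M1), (M3) and Fubini's theorem. The norm bound follows from
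Young's inequality, since
\begin{equation}\label{eq:q}
|q(t,s)|\le Cb^{-1/2}\ind_{\{|t-s|\le2r\}}.
\end{equation}
A similar bound is obtained by the Schur test in \cite[Lemma~4.1]{DjY}.

\begin{lemma}\label{lem:M}
We have $M=O(1)$, $\EP[\partial M]=\bar\lambda_{2,n}$ and
\[
\partial M=\mfc+O(\eps),\qquad
\partial^2M=\tfrac12b^{1/2}\bar\lambda_{3,n}+O(\eps^2),\qquad
b^{1/2}\bar\lambda_{3,n}=O(\eps).
\]
\end{lemma}

\begin{proof}
Let $G$ be a constant plus a quadratic form in finitely many variables $W(k)$. Write the form as
$\sum_l\lambda_lW(k_l)^2$ with orthonormal $k_l$. Then
$\partial G=2\sum_l\lambda_lW(k_l)W(Uk_l)$ is of the same type, and
\[
\var(\partial G)\le8\Big\|\sum_l\lambda_l\,k_l\otimes Uk_l\Big\|_{H\otimes H}^2
\le8\|U\|^2\sum_l\lambda_l^2=4\|U\|^2\var(G).
\]
Hence the standard deviation of $\partial^jM$ is at most $C\eps^j$ for $j=0,1,2$. By
\eqref{eq:ibp},
\[
\EP[\partial M]=\EP[M^2],\qquad
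\EP[\partial^2M]=\EP[M\partial M]=\tfrac12\EP[\partial(M^2)]=\tfrac12\EP[M^3].
\]
Since $M$ is centered, $\EP[M\partial M]=O(\eps)$. We conclude by Lemma~\ref{lem:cum} and (M4).
\end{proof}

Call a function \emph{tame} if it is continuous and bounded in absolute value by $C(1+|x|)^C$.
For a tame $f$, the $C^1$ function
\[
Sf(x)=\frac1{\mfc\,\phi(x)}\int_x^\infty(f-\Phi[f])\,\phi
=-\frac1{\mfc\,\phi(x)}\int_{-\infty}^x(f-\Phi[f])\,\phi
\]
solves Stein's equation
\begin{equation}\label{eq:stein}
f(x)-\Phi[f]=x\,Sf(x)-\mfc\,(Sf)'(x).
\end{equation}
It is tame, because $\phi(x+y)/\phi(x)\le e^{-y^2/(2\mfc)}$ when $xy\ge0$. By \eqref{eq:stein},
$(Sf)'$ is tame too. We attach to $f$ the three functions
\[
g_0=Sf,\qquad g_1\equiv\Phi[g_0'],\qquad g_2=S(g_0').
\]
They are tame, and so are their first derivatives. Since $\mfc h_m'=mh_{m-1}$ and
$(\phi h_m)'=-\phi h_{m+1}$, integration by parts gives $\Phi[fh_m]=m\Phi[h_{m-1}Sf]$ for
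$m\ge1$, and $\Phi[g_0'h_m]=\Phi[g_0h_{m+1}]$ for $m\ge0$. Therefore
\begin{equation}\label{eq:herm}
\Phi[g_0]=\Phi[fh_1],\qquad g_1=\tfrac12\Phi[fh_2],\qquad
\Phi[g_2]=\Phi[g_0'h_1]=\tfrac13\Phi[fh_3].
\end{equation}

\subsection{Proof of Theorem \ref{thm:gauss}}

The argument is the same in the presence of a perturbation, so we include one.

\begin{proposition}\label{prop:stein}
Let $Z=M+R$, where $R\in\bbD_2$ and $\partial^jR=O(\eps)$ for $j=0,1,2$. For every tame $f$,
\begin{equation}\label{eq:exp}
\EP[f(Z)]=\Psi^\Pi_n[f]+\sum_{j=0}^2\EP\big[g_j(Z)\,\partial^jR\big]+O(\eps^2).
\end{equation}
Moreover, if $G\in\bbD_1$ and $G=O(x)$, then
\begin{equation}\label{eq:one}
\EP[Gf(Z)]=\Phi[f]\,\EP[G]+\EP[\partial G\;Sf(Z)]+O(x\eps).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:M}, $Z=O(1)$ and $\Gamma:=\partial Z-\mfc=O(\eps)$. Evaluate \eqref{eq:stein} at
$Z=M+R$, multiply by $G$, and apply \eqref{eq:ibp} to the term $MGg_0(Z)$. This gives
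\begin{equation}\label{eq:id}
\EP[Gf(Z)]=\Phi[f]\,\EP[G]+\EP[\partial G\;g_0(Z)]+\EP[G\,\Gamma g_0'(Z)]+\EP[G\,Rg_0(Z)],
\end{equation}
which implies \eqref{eq:one}. For $G=1$, identity \eqref{eq:id} reads
\[
\EP[f(Z)]=\Phi[f]+\EP[\Gamma g_0'(Z)]+\EP[Rg_0(Z)].
\]
Apply \eqref{eq:one} to the middle term, with $(\Gamma,g_0')$ in place of $(G,f)$:
\[
\EP[\Gamma g_0'(Z)]=g_1\big(\bar\lambda_{2,n}-\mfc+\EP[\partial R]\big)
+\EP\big[(\partial^2M+\partial^2R)\,g_2(Z)\big]+O(\eps^2).
\]
Finally, \eqref{eq:one} for the pair $(1,g_2)$ gives $\EP[g_2(Z)]=\Phi[g_2]+O(\eps)$. By
Lemma~\ref{lem:M}, it follows that
\[
\EP[\partial^2M\,g_2(Z)]=\tfrac12b^{1/2}\bar\lambda_{3,n}\Phi[g_2]+O(\eps^2).
\]
Inserting \eqref{eq:herm} yields \eqref{eq:exp}.
\end{proof}

Taking $R=0$ proves Theorem~\ref{thm:gauss} for continuous $f\in\cale(\gamma)$. This suffices.
Indeed, for a signed measure $\nu$ with $\int(1+|x|^\gamma)\,d|\nu|<\infty$, this integral is the
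supremum of $|\int f\,d\nu|$ both over $\cale(\gamma)$ and over its continuous elements. \qed

\section{Stochastic decomposition in the presence of drifts}\label{sec:dec}

It remains to evaluate the sum in \eqref{eq:exp} when $R$ is given by \eqref{eq:R}. From now on
we make the following assumption.

\begin{description}
\item[Assumption \textsf{B}] For all $p>1$ and $i,j\in\{1,2\}$,
$\ \sup_t\big(\|\beta^{[0]}_{i,t}\|_{p,2}+\|\beta^{[1]}_{ij,t}\|_{p,2}\big)<\infty$.
\end{description}

By (M3) and the Burkholder--Davis--Gundy inequality, $\sup_t\|\beta_{i,t}\|_{p,2}<\infty$ as
well. In particular, $R\in\bbD_2$.

Call an It\^o process
$\alpha_t=\alpha_0+\int_0^t\alpha^{[0]}_s\,ds+\int_0^t\alpha^{[1]}_s\cdot dW_s$ \emph{regular} if
\[
\alpha_0=O(1),\qquad\alpha^{[1]}_t=O(1),\qquad
\int\|\alpha^{[0]}_t\|_p^2\,dt\le C_p\quad\text{for all }p\ge2.
\]
Then $\alpha_t=O(1)$ and $\alpha_t-\alpha_s=O(|t-s|^{1/2})$. The drift $\beta_i$ is regular, with
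$\beta_i^{[1]}=\beta^{[1]}_{i1}e_1+\beta^{[1]}_{i2}e_2$. Because $u$ is adapted, the derivatives
of the drift along $u$ are regular too. This is part (b) of the next lemma.

\begin{lemma}\label{lem:der}
\textup{(a)} For $G\in\bbD_2$ and $p\ge2$, we have
$\|\partial G\|_p+\|\partial^2G\|_p\le C_p\|G\|_{2p,2}$. If $G$ depends neither on $n$ nor on the
scheme, then $\|\partial G\|_2+\|\partial^2G\|_2\to0$ as $n\to\infty$, uniformly over admissible
schemes.

\textup{(b)} For $j=1,2$, the process $\partial^j\beta_i$ is regular, and
$(\partial^j\beta_i)^{[1]}=\partial^j(\beta_i^{[1]})$.
\end{lemma}

Call a deterministic, jointly measurable family $k=(k_t)_{t\in[0,T]}$ in $H$ \emph{local} if
$|k_t(s)|\le C\ind_{\{|s-t|\le Cr\}}$. The families $k^1,k^2$ in \eqref{eq:R} are local. By
\eqref{eq:q}, if $k$ is local, then so are $\eps^{-1}Uk$ and $\eps^{-1}U^*k$. Put
\[
L(\alpha,k)=\int\alpha_tW(k_t)\,dt,\qquad
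\bar L(\alpha,k)=\iint_{s<t}\alpha^{[1]}_s\cdot k_t(s)\,ds\,dt .
\]

\begin{lemma}\label{lem:loc}
Let $\alpha$ be regular, let $k$ be local, and let $g$ and $g'$ be tame. Then $L(\alpha,k)=O(r)$
and
\[
\EP[g(M)L(\alpha,k)]=\EP[g(M)\bar L(\alpha,k)]+O(r\eps).
\]
\end{lemma}

Both lemmas are proved in Section~\ref{sec:proofs}. They allow us to replace $R$ by $b^{1/2}Y$,
where
\[
Y=\int w(s)\cdot F_s\,ds,
\]
and the vectors $w=(w_0,w_1,w_2)$ and $F=(F_0,F_1,F_2)$ are given by
\begin{align*}
w_0(s)&=b^{-1}\int_0^T\chi(s,t)\,dt,&F_{0,s}&=\beta_{1,s}\beta_{2,s},\\
w_1(s)&=b^{-1}\int_s^T\chi(s,t)\,dt,&
F_{1,s}&=\varsigma_{1,s}\cdot\beta^{[1]}_{2,s}
=\sigma_{1,s}\big(\beta^{[1]}_{21,s}+\rho_s\beta^{[1]}_{22,s}\big),\\
w_2(s)&=b^{-1}\int_s^T\chi(t,s)\,dt,&
F_{2,s}&=\varsigma_{2,s}\cdot\beta^{[1]}_{1,s}
=\sigma_{2,s}\big(\rho_s\beta^{[1]}_{11,s}+\beta^{[1]}_{12,s}\big).
\end{align*}
The weights do not depend on $W$, and $\int|w|\le C$ by \eqref{eq:mass}. The process $F$ depends
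neither on $n$ nor on the scheme, and it is bounded in every $\bbD_{p,2}$. Hence
Lemma~\ref{lem:der}(a) gives $\partial^jY=O(1)$ for $j=0,1,2$.

\begin{proposition}\label{prop:dec}
Let $g$ and $g'$ be tame. For $j=0,1,2$, we have $\partial^jR=O(\eps)$ and
\[
\EP[g(Z)\,\partial^jR]=b^{1/2}\,\EP[g(Z)\,\partial^jY]+O(\eps^2).
\]
\end{proposition}

\begin{proof}
Let $Q$ be the double integral in \eqref{eq:R}, and let $\bar Q$ be the same integral with
$\beta_{2,s}$ in place of $\beta_{2,t}$. Then
\[
b^{1/2}R=Q+L(\beta_2,k^1)+L(\beta_1,k^2),\qquad
bY=\bar Q+\bar L(\beta_2,k^1)+\bar L(\beta_1,k^2).
\]
The product rule and Lemma~\ref{lem:der}(b) give $\partial^jQ=O(r)$ and
$\partial^j(Q-\bar Q)=O(r^{3/2})=O(r\eps)$. For each of the two pairs $(\beta,k)$, the same lemma
gives $\partial^j\bar L(\beta,k)=\bar L(\partial^j\beta,k)$. By \eqref{eq:U} and the first
assertion of Lemma~\ref{lem:loc},
\[
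\partial^jL(\beta,k)=\sum_{m=0}^j\binom jm\eps^m\,L\big(\partial^{j-m}\beta,\eps^{-m}U^mk\big)
=L(\partial^j\beta,k)+O(r\eps).
\]
Now apply Lemma~\ref{lem:loc} with $\alpha=\partial^j\beta$ and divide by $b^{1/2}=r/\eps$. This
proves both claims, with $g(M)$ in place of $g(Z)$. The replacement costs $O(\eps^2)$, because
$g(Z)-g(M)$ and $\partial^jR-b^{1/2}\partial^jY$ are both $O(\eps)$.
\end{proof}

\section{Expansion of the distribution in the presence of drifts}\label{sec:main}

\subsection{The main theorem}

We now let the scheme be random. Let $J(I)$ be the union of the intervals $J$ that meet $I$, and
define $I(J)$ in the same way.

\begin{description}
\item[Assumption \textsf{T}] The sequence
$V_n=b_n^{-2}\big(\sum_I|I|\,|J(I)|^2+\sum_J|J|\,|I(J)|^2\big)$ is bounded in probability.
\end{description}

This follows from Assumption~\textsf{P2} of \cite{DY}, since $V_n$ is the sum of the total masses
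of two measures that are assumed there to converge weakly in probability. Note that
$\int|w|^2\le2V_n$.

\begin{theorem}\label{thm:main}
Let Assumptions \textsf{\textup{B}} and \textsf{\textup{T}} hold. Suppose that, for some
$a\in(3/4,1)$ and $\mfc>0$,
\[
\Pb(A_n(a)^c)=o(b_n^p)\quad\text{for every }p>1,\qquad
\Ex[\bar\lambda_{2,n}-\mfc]=O(b_n^{2a-1}).
\]
Put $\mathsf A_n=\Ex[Y]=\int_0^T\Ex[w(s)]\cdot\Ex[F_s]\,ds$ and
\[
p_n^*(z)=\frac{e^{-z^2/(2\mfc)}}{\sqrt{2\pi\mfc}}\Big[1+\frac{b_n^{1/2}}{6\mfc^3}
\big(\Ex[\bar\lambda_{3,n}](z^3-3\mfc z)+6\mathsf A_n\mfc^2z\big)\Big].
\]
Then, for every $\gamma>0$,
\begin{equation}\label{eq:main}
\sup_{f\in\cale(\gamma)}\Big|\Ex\big[f\big(b_n^{-1/2}(\hat\theta_n-\theta)\big)\big]
-\int_\bbR f(z)\,p_n^*(z)\,dz\Big|=o(b_n^{1/2}).
\end{equation}
The same holds for the probability density $p_n^+$ proportional to $\max(0,p_n^*)$. If the drifts
vanish, then both errors are $O(b_n^{2a-1})$ and Assumption \textsf{\textup{T}} is not needed.
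\end{theorem}

The last assertion contains \cite[Theorem~2]{DY}.

\begin{proof}
As before, we may take $f$ continuous. Fix an admissible scheme and put
$\delta_n=\|\partial Y\|_2+\|\partial^2Y\|_2$. By Proposition~\ref{prop:dec}, the sum in
\eqref{eq:exp} equals $b^{1/2}\EP[Yg_0(Z)]+O(\eps^2+b^{1/2}\delta_n)$. By \eqref{eq:one} and
\eqref{eq:herm}, $\EP[Yg_0(Z)]=\Phi[fh_1]\,\EP[Y]+O(\eps+\delta_n)$. Thus, on $A_n(a)$,
\begin{equation}\label{eq:cond}
\big|\EP[f(Z)]-\Psi_n^\Pi[f]-b^{1/2}\,\EP[Y]\,\Phi[fh_1]\big|\le C(\eps^2+b^{1/2}\delta_n).
\end{equation}

For an arbitrary scheme, $b\bar\lambda_{2,n}$, $b^2\bar\lambda_{3,n}$ and $b\,\EP[Y]$ are bounded.
Also $\|Z\|_p\le C_pb^{-1/2}$, by (M4) for $M$ and by H\"older's inequality in \eqref{eq:R}. So
the left side of \eqref{eq:cond} never exceeds $Cb^{-2-\gamma/2}$, and $A_n(a)^c$ contributes
$o(b)$ to its expectation. Averaging over $\Pi$ and using
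$\Ex[\bar\lambda_{2,n}-\mfc]=O(\eps^2)$, we bound the supremum in \eqref{eq:main} by
\[
C\eps^2+Cb^{1/2}\,\Ex[\delta_n\ind_{A_n(a)}].
\]

If the drifts vanish, then $\delta_n=0$. In general, put
$\eta_n(s)=\ind_{A_n(a)}\big(\|\partial F_s\|_2+\|\partial^2F_s\|_2\big)$. By
Lemma~\ref{lem:der}(a), $\eta_n(s)$ is uniformly bounded and tends to zero for each $s$, so
$\Ex\int\eta_n^2\to0$. Moreover,
\[
\delta_n\ind_{A_n(a)}\le\int|w(s)|\,\eta_n(s)\,ds
\le\min\Big\{C,\ \Big(2V_n\int\eta_n^2\Big)^{1/2}\Big\}.
\]
The right side is bounded and tends to zero in probability by Assumption~\textsf{T}. This proves
\eqref{eq:main}.

Finally, write $p_n^*=\phi\,(1+\pi_n)$. The coefficients of the cubic polynomial $\pi_n$ are
$O(\eps)$, by Lemma~\ref{lem:M} and $Y=O(1)$ on $A_n(a)$, and by the crude bounds above on its
complement. Since $\max(0,-1-x)\le x^2$, we get
$\int(1+|z|^\gamma)\max(0,-p_n^*(z))\,dz=O(\eps^2)$. As $\int p_n^*=1$, passing from $p_n^*$ to
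$p_n^+$ changes the error by $O(\eps^2)$.
\end{proof}

\subsection{The drift coefficient}\label{sec:A}

Assumption~\textsf{P1} of \cite{DY} has not been used so far. It includes the following
condition.

\begin{description}
\item[Assumption \textsf{P}] The measures $\calv_n=b_n^{-1}\chi(s,t)\,ds\,dt$ converge weakly in
probability to a deterministic measure $\calv$ carried by the diagonal. Viewed as a measure on
$[0,T]$, $\calv$ is absolutely continuous.
\end{description}

In \cite[Theorem~5]{DY}, the place of $\mathsf A_n$ is taken by the constant
\[
\mathsf A=\frac12\int_0^T\Ex\big[2F_{0,s}+F_{1,s}+F_{2,s}\big]\,\calv(ds).
\]

\begin{proposition}\label{prop:A}
Under Assumption \textsf{\textup{P}} and the hypotheses of Theorem~\ref{thm:main},
\[
\mathsf A_n=\mathsf A+\mathsf B_n+o(1),\qquad
\mathsf B_n=\frac12\int_0^T\Ex[w_1(s)-w_2(s)]\;\Ex[F_{1,s}-F_{2,s}]\,ds.
\]
Consequently, Theorem~\ref{thm:main} holds with $\mathsf A+\mathsf B_n$ in place of
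$\mathsf A_n$. It holds with $\mathsf A$ in place of $\mathsf A_n$ if and only if
$\mathsf B_n\to0$.
\end{proposition}

\begin{proof}
For a bounded measurable function $\psi$,
\[
\int\psi\,w_0=\iint\psi(s)\,d\calv_n,\qquad\int\psi\,(w_1+w_2)=\iint\psi(s\wedge t)\,d\calv_n .
\]
If $\psi$ is continuous, both quantities tend to $\int\psi\,d\calv$ in probability. For general
$\psi$, choose uniformly bounded continuous $\psi_m\to\psi$ almost everywhere. Replacing $\psi$ by
$\psi_m$ changes the two quantities by at most $CV_n^{1/2}\|\psi-\psi_m\|_{L^2}$, and
$\int\psi_m\,d\calv\to\int\psi\,d\calv$. So the convergence holds for $\psi$ as well. The
expectations also converge, since the two quantities are bounded on $A_n(a)$ and are $O(b^{-1})$
elsewhere. It remains to write
\[
w\cdot F=w_0F_0+\tfrac12(w_1+w_2)(F_1+F_2)+\tfrac12(w_1-w_2)(F_1-F_2).
\]
The necessity of $\mathsf B_n\to0$ is seen by taking $f(z)=z$.
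\end{proof}

\begin{remark}
We have $\mathsf B_n=0$ if the drifts have finite variation, or if
$\Ex\chi(s,t)=\Ex\chi(t,s)$ for all $s,t$. The latter is clear for synchronous sampling. It also
holds for two independent homogeneous Poisson processes of any intensities. Indeed, for $s<t$, we
have $\chi(s,t)=0$ exactly when there are sampling times $x$ of $X_1$ and $y$ of $X_2$ with
$s\le x\le y<t$. Similarly, $\chi(t,s)=0$ corresponds to $s\le y\le x<t$. Reflection of $[s,t]$
exchanges these events up to null sets. In all these cases we recover \cite[Theorem~5]{DY} with
its printed constant $\mathsf A$.
\end{remark}

\begin{remark}
The term $\mathsf B_n$ cannot be dropped in general. Take $T=1$, $b_n=1/n$,
$\sigma_1=\sigma_2=1$, $\rho=0$, $\beta_1=B_2$ and $\beta_2=0$. Observe $X_1$ at the times $m/n$,
and $X_2$ at $0$, at $1$ and at the times $(m+\frac14)/n$. Away from the endpoints the scheme has
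period $1/n$. Hence all the measures in Assumptions \textsf{P1} and \textsf{P2} of \cite{DY}
converge to multiples of Lebesgue measure on the diagonal. In particular $\calv(ds)=2\,ds$ and
$\bar\lambda_{2,n}=2+O(1/n)$, so the hypotheses hold with $\mfc=2$ and $\mathsf A=1$. For
$f(z)=z$, the printed expansion gives $\Ex[Z]=n^{-1/2}(1+o(1))$.

On the other hand, if $s\in(\frac mn,\frac{m+1}n]$ with $m\ge1$, then the times $t<s$ with
$\chi(s,t)=1$ form the interval $(\frac{m-3/4}n,s)$. Directly from the definition of the
estimator,
\[
\Ex[Z]=n^{1/2}\iint_{t<s}\chi(s,t)\,ds\,dt=\tfrac54\,n^{-1/2}+O(n^{-3/2}).
\]
The discrepancy comes from \cite[Section~5.1]{DY}, where each side of the diagonal is given half
of the limiting mass of $\calv_n$. The shift $\frac34$ in place of $\frac14$ gives the same
limiting measures, by time reversal, but the coefficient $\frac34$ in place of $\frac54$.
Alternating the two shifts shows that, under the hypotheses of \cite{DY}, the drift coefficient
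must be allowed to depend on $n$.
\end{remark}

\section{Proofs of the lemmas}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:cum}]
The Gaussian factors in \eqref{eq:M} have covariances $v_1(I\cap I')$, $v_2(J\cap J')$ and
$v(I\cap J)$. Hence $\EP[M]=0$, and Wick's formula gives
\begin{align*}
b\,\EP[M^2]&=\iint\chi(s,t)\,v_1(ds)v_2(dt)+\iint\chi(s,t)\chi(t,s)\,v(ds)v(dt),\\
b^{3/2}\,\EP[M^3]&=6\iiint\chi(s,t)\chi(s,x)\chi(x,t)\,v_1(ds)v_2(dt)v(dx)\\
&\qquad+2\iiint\chi(s,t)\chi(t,x)\chi(x,s)\,v(ds)v(dt)v(dx).
\end{align*}
Order the intervals of each partition from left to right. Then
\begin{equation}\label{eq:cross}
I<I'\ \text{ and }\ J<J'\quad\Longrightarrow\quad K_{IJ'}K_{I'J}=0,
\end{equation}
since otherwise a point of $I\cap J'$ would lie both before and after a point of $I'\cap J$. The
moment formulas follow from the three equivalences below, in which sufficiency is immediate.
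\begin{itemize}
\item $\chi(s,t)\chi(t,s)=1$ if and only if $s$ and $t$ lie in one $I$ or in one $J$. Necessity
is \eqref{eq:cross}.
\item If $\chi(s,t)=1$, then $\chi(s,x)\chi(x,t)=1$ if and only if $x\in I_s\cup J_t$. Indeed,
\eqref{eq:cross} applies when $x$ lies to the right or to the left of this interval.
\item $\chi(s,t)\chi(t,x)\chi(x,s)=1$ if and only if the three points lie in one $I$, or in one
$J$, or some cyclic permutation of $(s,t,x)$ lies in a set
$(I\setminus J)\times(J\setminus I)\times(I\cap J)$. For necessity, permute cyclically so that $x$
is the median. If neither of the first two cases occurs, then $t\notin I_s$ and $s\notin J_t$. By
\eqref{eq:cross}, $x\notin J_t$ would force $\chi(s,t)\chi(t,x)=0$, and $x\notin I_s$ would force
$\chi(s,t)\chi(x,s)=0$. The third case excludes the other two. In it, the point of $I\cap J$ is
the median, so the permutation and the pair $(I,J)$ are unique.
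\end{itemize}

To prove \eqref{eq:mass}, put $d_{IJ}=v_1(I)v_2(J)-v(I\cap J)^2$. By the Cauchy--Schwarz
inequality, $d_{IJ}\ge v_1(I\setminus J)v_2(J)\ge|I\setminus J|\,|J|/C$. If
$|I\setminus J|\ge|I|/2$, this gives $|I||J|\le Cd_{IJ}$. For each $I$, at most one $J$ fails
this condition. For that $J$ we have $|I\setminus J|\le|J|$, and so
\[
|I||J|\le C\big(d_{IJ}+v(I\cap J)^2\big)\le C\big(d_{IJ}+v(I)^2+|I\setminus J|^2\big)
\le C\big(d_{IJ}+v(I)^2\big).
\]
Now sum over the pairs with $\KIJ=1$, and use
$b\bar\lambda_{2,n}\ge\sum_{I,J}\KIJ d_{IJ}+\sum_Iv(I)^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:der}]
(a) The coordinates of $u_t$ are Wiener integrals, and $\int\|u_t\|_2^2\,dt=\EP[M^2]\le C$. By
\eqref{eq:U} and (M4),
\begin{equation}\label{eq:u}
\int\big(\|u_t\|_p^2+\|\partial u_t\|_p^2\big)\,dt\le C_p .
\end{equation}
By Minkowski's inequality, $|u|_H$ and $|\partial u|_H$ are $O(1)$. The bound now follows from
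H\"older's inequality, because
\[
\partial G=\langle DG,u\rangle_H,\qquad
\partial^2G=\langle D^2G,u\otimes u\rangle_{H\otimes H}+\langle DG,\partial u\rangle_H .
\]
If $G$ is a fixed polynomial in the variables $W(k)$, then \eqref{eq:U} and the product rule show
that $\partial G$ and $\partial^2G$ are $O(\eps)$, with constants depending on $G$. Such
polynomials are dense in $\bbD_{4,2}$, so the bound just proved extends the convergence to every
$G\in\bbD_2$.

(b) Write $\beta=\beta_i$. By (M3), for $s\le t$,
\[
D_s\beta_t=\beta^{[1]}_s+\int_s^tD_s\beta^{[0]}_\tau\,d\tau
+\int_s^tD_s\beta^{[1]}_\tau\cdot dW_\tau .
\]
Take the scalar product with $u_s$. This vector is $\calf_s$-measurable, so it can be moved inside
the It\^o integral. Integrating in $s$ and using the stochastic Fubini theorem, we obtain
\[
\partial\beta_t=\int_0^t\big(\partial\beta^{[0]}_\tau+\beta^{[1]}_\tau\cdot u_\tau\big)\,d\tau
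+\int_0^t\partial\beta^{[1]}_\tau\cdot dW_\tau .
\]
For a fixed scheme, the new coefficients are bounded in every $\bbD_{p,1}$, since $q$ is bounded.
The computation can therefore be repeated:
\[
\partial^2\beta_t=\int_0^t\big(\partial^2\beta^{[0]}_\tau+2\,\partial\beta^{[1]}_\tau\cdot u_\tau
+\beta^{[1]}_\tau\cdot\partial u_\tau\big)\,d\tau+\int_0^t\partial^2\beta^{[1]}_\tau\cdot dW_\tau .
\]
By part (a) and Assumption~\textsf{B}, $\partial^j\beta^{[0]}_\tau$ and
$\partial^j\beta^{[1]}_\tau$ are $O(1)$ for $j\le2$. Regularity follows from \eqref{eq:u} and
H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loc}]
We use the familiar device of freezing $\alpha$ just before the support of $k_t$. The family
$\tilde k=\eps^{-1}(U+U^*)k$ is local. Choose $d=Cr$ so that $k_t$ and $\tilde k_t$ vanish outside
$[t-d,t+d]$. Put $t^-=\max(t-d,0)$, and let $\calf_t=\calf_T$ for $t>T$.

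Suppose that $\xi_t$ is $\calf_{t+d}$-measurable, centered given $\calf_{t^-}$, and $O(x)$. Then
\begin{equation}\label{eq:md}
\int\xi_t\,dt=O(xr^{1/2}).
\end{equation}
Indeed, setting $\xi_t=0$ for $t>T$, the integral equals
$\int_0^{2d}\sum_{m\ge0}\xi_{t+2md}\,dt$. Each sum consists of at most $C/r$ martingale
differences, so it is $O(xr^{-1/2})$ by the inequalities of Burkholder and Minkowski.

Note that $W(k_t)=O(r^{1/2})$, and split $L(\alpha,k)=L_0(k)+L_1+L_2$, where
\begin{gather*}
L_0(k)=\int\alpha_{t^-}W(k_t)\,dt,\\
L_1=\int\Big(\int_{t^-}^t\alpha^{[0]}_s\,ds\Big)W(k_t)\,dt,\qquad
L_2=\int\Big(\int_{t^-}^t\alpha^{[1]}_s\cdot dW_s\Big)W(k_t)\,dt .
\end{gather*}
By \eqref{eq:md}, both $L_0(k)$ and $L_0(\tilde k)$ are $O(r)$. By H\"older's inequality and
Fubini's theorem, $\|L_1\|_p\le C_p\,r^{1/2}d\int\|\alpha_s^{[0]}\|_{2p}\,ds$, so
$L_1=O(r^{3/2})$. Next, the variables
\[
\xi_t=\Big(\int_{t^-}^t\alpha^{[1]}_s\cdot dW_s\Big)W(k_t)
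-\int_{t^-}^t\alpha^{[1]}_s\cdot k_t(s)\,ds
\]
are $O(r)$, and they are centered given $\calf_{t^-}$ by the It\^o isometry. Thus \eqref{eq:md}
gives $L_2=\bar L(\alpha,k)+O(r^{3/2})$. Altogether,
\[
L(\alpha,k)=L_0(k)+\bar L(\alpha,k)+O(r^{3/2}).
\]
Since $\bar L(\alpha,k)=O(r)$, the first assertion follows.

For the second, observe that $\alpha_{t^-}W(k_t)$ is the It\^o integral of the adapted process
$s\mapsto\alpha_{t^-}k_t(s)$. By (M2) and \eqref{eq:U},
\[
\EP[g(M)L_0(k)]=\int\EP\big[g'(M)\,\alpha_{t^-}\langle DM,k_t\rangle_H\big]\,dt
=\eps\,\EP[g'(M)L_0(\tilde k)]=O(r\eps).
\]
As $r^{3/2}\le r\eps$, this completes the proof.
\end{proof}

\end{document}
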